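\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[capitalize]{cleveref}
\usepackage{thm-restate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\crefname{lemma}{Lemma}{Lemmas}
\crefname{claim}{Claim}{Claims}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Optimal Online Sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In online sorting, $n$ numbers are revealed one at a time, and each must be written irrevocably into an array of size $(1+\eps)n$. The cost is the total variation of the resulting sequence. For constant $\eps$, the best known bounds on the competitive ratio were $O(\log^2 n)$, by Azar, Panigrahi, and Vardi, and $\Omega(\log n/\log\log n)$ for deterministic algorithms, by Aamand, Abrahamsen, Beretta, and Kleist. We close this gap: the ratio is $\Theta(\log^2 n)$, and randomization does not help. More generally, for every $0\le\eps\le O(1)$, the optimal ratio is $\Theta(\eps^{-1}\log^2(2\eps^2n))$ if $\eps\ge n^{-1/2}$, and $\Theta(\sqrt n)$ otherwise.
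\end{abstract}

\section{Introduction}

In \emph{online sorting}, an algorithm starts with an array of $\lfloor(1+\eps)n\rfloor$ empty cells and receives $n$ real numbers one by one. It must put each number into an empty cell before the next is revealed, and may never move it. If the final array reads $z_1,\dots,z_n$ from left to right, the \emph{cost} is $\sum_{i<n}|z_{i+1}-z_i|$. Aamand, Abrahamsen, Beretta, and Kleist~\cite{aabk} introduced the problem to prove lower bounds for online packing.

As usual, we assume that the numbers lie in $[0,1]$ and include $0$ and $1$. The sorted order then costs $1$, so the competitive ratio is the worst-case cost. For a randomized algorithm it is the worst-case expected cost on an input fixed in advance.

For $\eps=0$ the optimal ratio is $\Theta(\sqrt n)$, with or without randomization~\cite{aabk,abbkk}. For $\eps>0$, the subpolynomial upper bound of~\cite{aabk} was improved to $(\eps^{-1}\log n)^{O(\log\log n)}$ by Nirjhor and Wein~\cite{nw}, for $\eps\in(0,3]$, and independently to $O(\eps^{-1}\log^2 n)$ by Azar, Panigrahi, and Vardi~\cite{apv}. For constant $\eps$, the best lower bound has remained $\Omega(\log n/\log\log n)$~\cite{aabk}. It applies only to deterministic algorithms, and to our knowledge no superconstant bound was known for randomized ones.

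\subsection{Our Result}

We determine the competitive ratio up to a constant factor for all arrays of linear size.

\begin{restatable}{theorem}{mainThm}\label{thm:main}
Fix a constant $\gamma\ge1$. For all $n\ge2$ and $\eps\in[0,\gamma]$, the optimal competitive ratio for online sorting with an array of size $(1+\eps)n$ is
\[
\Theta(\sqrt n)\quad\text{if }\eps\le n^{-1/2},\qquad\qquad
\Theta\big(\eps^{-1}\log^2(2\eps^2n)\big)\quad\text{if }\eps\ge n^{-1/2}.
\]
The upper bound is attained by a deterministic algorithm, and the lower bound holds for randomized algorithms. The hidden constants depend only on $\gamma$.
\end{restatable}

\noindent\textbf{Remark.} The main contribution is the lower bound. It shows that the algorithm of~\cite{apv} is optimal, in both $n$ and $\eps$, once $\eps\ge n^{-1/2+\delta}$ for a constant $\delta>0$. For $\eps=n^{-1/2+o(1)}$ our upper bound improves on theirs. The theorem also shows that $n^{1-\delta}$ extra cells cannot give a polylogarithmic ratio, which answers a question raised in~\cite{apv2} for online metric TSP. We do not determine the ratio when $\eps$ grows with $n$. In that range it drops to $O(1)$ by $\eps=O(\log^2n)$~\cite{apv}.

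\subsection{Related Work}

The bound $O(\eps^{-1}\log^2n)$ extends to general metric spaces when the offline optimum is known~\cite{apv2,packing}, and our lower bound applies to that problem as well. Online sorting has also been studied with stochastic or randomly ordered inputs~\cite{abbkk,hu,hermansen,fk} and with recourse~\cite{dynamic}. In the related list labeling problem the deterministic answer is also $\Theta(\log^2n)$~\cite{bks}, but there randomization saves almost a logarithmic factor~\cite{seesaw}.

\subsection{Our Techniques}

\paragraph{Algorithm of~\cite{apv}.} Cut the array into boxes of $s$ cells and halve the boxes recursively. A box of $s/2^i$ cells is dedicated to a dyadic interval of length $2^{-i}$. Each of the roughly $\log n$ scales then wastes $O(s)$ cells and costs $O(n/s)$, and the best choice is $s\approx\eps n/\log n$. Our upper bound combines this scheme with an idea of~\cite{nw}: choosing the top-level boxes is itself an instance of online sorting.

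\paragraph{Our Lower Bound.} We show that no algorithm can avoid either sum over the scales. There are four ideas.

\textbf{Idea 1:} The input follows a hierarchical random walk, which jumps a distance of about $5^k$ once every $5^k$ steps. The walk stops at a random time, and the input is completed with faraway values. An algorithm never knows whether the walk will return to a region, so any cells it reserves there may be lost. Hence, at a typical scale, it reserves few cells near the walk.

\textbf{Idea 2:} Small reserves at many finer scales could still add up. The walk reaches about a $1/k$ fraction of the reserves $k$ scales below, so a direct estimate loses a factor $\log\log n$. We avoid this loss by showing that the \emph{net} change in the reserves is small. The proof uses a truncation in the style of Calder\'on and Zygmund, a Fourier transform in time, and Hardy's inequality.

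\textbf{Idea 3:} The cells that the walk consumes must therefore come from long or large stretches of empty cells. Such a stretch is free to use for any number between its two end values. We handle this with a one-sided potential, which grows when the walk leaves that range.

\textbf{Idea 4:} These arguments force waste proportional to the length of the walk, with a small constant. To exceed $\eps n$ for a large constant $\eps$, we nest walks inside one another.

\section{Proof of \cref{thm:main}}

We restate the theorem.

\mainThm*

Let $\mathcal A$ be the deterministic algorithm of~\cite[Theorem~3]{aabk}, which places $M$ numbers from $[0,1]$ into $M$ cells at cost $O(\sqrt M)$. Inserting a number never lowers the cost, so this bound also holds if fewer numbers arrive. The theorem follows from two lemmas. The first is the upper bound.

\begin{lemma}\label{lem:upper}
If $\eps\le1$ and $\eps^2n\ge4$, some deterministic algorithm has cost $O(\eps^{-1}\log^2(\eps^2n))$.
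\end{lemma}

The second concerns a random piece of input that we call a \emph{run}.

\paragraph{The walk.} Fix an open interval $I$, integers $K\ge H\ge1$ and $q\ge1$, and a real $\sigma\in[0,1]$. Put
\[
m_k=5^k,\qquad N=5^H,\qquad T=KN,\qquad L=\lfloor\log_5(N/K)\rfloor,\qquad \beta=1-1/T.
\]
Identify $I$ with $(-N,2N)$ by an affine map. A \emph{node} of \emph{height} $k\in\{0,\dots,H\}$ is an interval $[im_k,(i+1)m_k)\subseteq[0,N)$ with $i$ an integer. The nodes form a $5$-ary tree. Write $v_k(x)$ for the node of height $k$ containing $x$.

Let $x_0$ be a uniformly random leaf. In step $t\ge1$, draw an independent $h_t\in\{0,\dots,H\}$ with $\Pr[h_t\ge k]=5^{-k}$, and let $x_t$ be a uniformly random leaf of $v_{h_t}(x_{t-1})$. For functions on the leaves, let $\Pi_k$ be averaging over nodes of height $k$, and let $\Delta_k=\Pi_{k-1}-\Pi_k$. The transition operator of the walk is
\begin{equation}\label{eq:spec}
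P=\Pi_H+\sum_{k=1}^H\mu_k\Delta_k,\qquad \mu_k=1-5^{-k}.
\end{equation}

\paragraph{Runs.} Let $\tau_0$ be independent of the walk, with $\Pr[\tau_0=t]=(1-\beta)\beta^t$ for $t\ge0$. Let $\tau=\min(\tau_0,T)$, so that $\E\tau\ge T/2$. A \emph{run in $I$} consists of $\tau$ \emph{batches}, where batch $t$ is a sequence of $q$ numbers in the leaf $x_t$. A batch may depend on the past and on fresh randomness, but not on $\tau_0$ or on the future of the walk. If $\sigma>0$, different batches must lie in intervals at distance at least $L\sigma$ from each other. A run is a contiguous part of an input that has room for $T$ batches and whose other numbers all lie outside $I$.

A \emph{gap} is the stretch of empty cells, possibly none, between two consecutive numbers in the array. These two numbers are its \emph{ends}. A gap is \emph{idle} if its ends come from the same batch and it has fewer than $\sigma q$ cells. We measure three quantities in the final array:
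\begin{itemize}[nosep]
\item $\cost_I$ is the cost, in the original units, after each number is moved to the nearest point of $\overline I$.
\item $U^+$ is the number of cells in gaps with both ends from the run.
\item $U$ is the same count, except that idle gaps are skipped and each gap counts for at most $qN/K$.
\end{itemize}

\begin{lemma}\label{lem:main}
For every $\Gamma\ge1$ there is $\kappa\ge1$ such that, for every run with $L\ge\kappa$ and every deterministic algorithm,
\[
\kappa\,\frac{\E\cost_I}{|I|\,KL}+\kappa\,\frac{\E U}{qNL}+\frac{\E U^+}{\Gamma qT}\ \ge\ 1 .
\]
\end{lemma}

\begin{proof}[Proof of \cref{thm:main} assuming \cref{lem:upper,lem:main}]
For the upper bound, use $\mathcal A$ if $\eps^2n<4$, and otherwise use \cref{lem:upper} with $\min(\eps,1)$. For the lower bound we may assume that $n$ is large. We give input distributions on which every deterministic algorithm has large expected cost. Fixing the coins extends the bound to randomized algorithms. Each input is completed to length $n$ by a $1$ and copies of $0$.

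\medskip\noindent\textbf{Small $\eps$.} Take $\kappa$ for $\Gamma=1$ and put $\Lambda=\log_5(\eps^2n)$. Suppose that $\eps\le\eps_0$ and $\Lambda\ge\Lambda_0$, for a small constant $\eps_0$ and a large constant $\Lambda_0$. Let $K=\lceil\Lambda/(72\kappa\eps)\rceil$. Then
\[
\log_5n\le\Lambda\big(1+2\log_5(1/\eps)\big)\le K\le\Lambda/(36\kappa\eps).
\]
Let $H$ be largest with $K5^H\le n-2$. Then $H\le K$, $T\ge n/6$, and $N/K\ge\eps^2n/\Lambda^2$, so $L\ge\Lambda/2\ge\kappa$. Present one run in $(0,1)$ with $q=1$ and $\sigma=0$, using the midpoints of the leaves. Since $U\le U^+\le\eps n$, the second term in \cref{lem:main} is at most $6\kappa\eps K/L\le1/3$, and the third is at most $6\eps\le1/3$. Hence the expected cost is at least $KL/(3\kappa)=\Omega(\Lambda^2/\eps)$.

If $\eps^2n<5^{\Lambda_0}$, enlarge $\eps$ until equality holds. This only helps the algorithm, and it gives the bound $\Omega(\sqrt n)$.

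\medskip\noindent\textbf{Constant $\eps$.} It remains to prove $\Omega(\log^2n)$ when at most $\gamma n$ cells stay empty. Take $\kappa$ for $\Gamma=10\gamma$, and let $R=\lceil80\kappa\gamma\rceil$. Set $K=H$, where $H$ is largest with $T^{4R}\le n-2$. Then $H=\Theta(\log n)$ and $L\ge H/2$. Put
\[
Q=T^3,\qquad \sigma=1/(12T^2),\qquad q_1=\lfloor(n-2)/T^{4R}\rfloor,\qquad q_{p+1}=QTq_p .
\]
We define a random sequence $\textsc{Block}(p,X)$ of exactly $q_p$ numbers in an interval $X$.

$\textsc{Block}(1,X)$ repeats the midpoint of $X$. To produce $\textsc{Block}(p+1,X)$, divide $X$ into $4Q$ equal open slots and go through them in order. As long as at least $Tq_p$ numbers remain to be produced, present in the current slot a \emph{layer-$p$ run}, with $q=q_p$. Then pad with the left endpoint of $X$.

The batches of a layer-$p$ run are as follows. Divide each leaf into pieces numbered $\nu=0,1,\dots$, of lengths $K/((K+\nu)(K+\nu+1))$. If exactly $\nu$ earlier batches of the run used the leaf $x_t$, then batch $t$ is $\textsc{Block}(p,X_t)$, where $X_t$ is the middle third of piece $\nu$ of $x_t$. These intervals are at distance at least $K/(6T^2)\ge L\sigma$ from each other, as required. The input is $\textsc{Block}(R+1,[0,1])$, which has $q_{R+1}\ge n/3$ numbers.

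Call the layer-$R$ runs \emph{regular}. Call any other run regular if it lies in a batch with $\nu\le20RK$ of a regular run one layer up. For a regular layer-$p$ run in $I$ we have
\begin{equation}\label{eq:dens}
q_pT/|I|=O_R(n),
\end{equation}
because this ratio is at most $4n$ in layer $R$ and grows by a factor of at most $36(20R+2)^2$ per layer.

Regular runs contain much of the input. By~\eqref{eq:spec}, every step has $\E\nu\le\sum_{s=1}^TP^s(x,x)\le K+4H=5K$. So $\nu>20RK$ has probability at most $1/(4R)$. By Chebyshev's inequality, $4Q$ runs have fewer than $QT$ batches in total with probability at most $1/Q$. So the expected fraction of padding in a block is at most $2/Q$. Hence in each layer the regular runs contain, in expectation, at least $\frac n3(1-\frac1{4R})^R(1-\frac2Q)^R\ge\frac n5$ numbers.

Apply \cref{lem:main} to each regular layer-$p$ run, conditioned on the past, multiply by $q_pT$, and sum. The intervals of these runs are disjoint. So their values $\cost_I$ sum to at most the total cost, and their values $U^+$ sum to at most $\gamma n$. Writing $U_p$ for the sum of their values $U$ and using~\eqref{eq:dens}, we get
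\begin{equation}\label{eq:layer}
O_\gamma(n)\,\frac{\E\cost}{KL}+2\kappa\,\E U_p+\frac n{10}\ \ge\ \frac n5 .
\end{equation}

Finally, consider a final gap with $z$ cells, and let $p$ be the highest layer in which it contributes to $U_p$. If it also contributes in a lower layer, then its ends share a layer-$p$ batch. As it is not idle there, $z\ge\sigma q_p\ge2q_{p-1}N/K$. So its contributions to lower layers total at most $z$. Thus $\sum_pU_p\le2\gamma n$. Summing~\eqref{eq:layer} over the $R$ layers and using $4\kappa\gamma\le R/20$ gives $\E\cost=\Omega_\gamma(KL)=\Omega_\gamma(\log^2n)$.
\end{proof}

\subsection{Proof of \cref{lem:upper}}

\subsubsection{The Algorithm}
Let $b=\lceil1/\eps\rceil$, and let $d$ be the largest integer with $bd2^d\le\eps n$. Then $1\le d\le\log_2(\eps^2n)$. For $0\le i\le d$, divide $[0,1]$ into $b2^i$ equal \emph{level-$i$ intervals}. Divide the array into $M=\lfloor(1+\eps)n/2^d\rfloor$ \emph{level-$0$ boxes} of $2^d$ cells. The halves of a level-$i$ box are level-$(i+1)$ boxes.

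Given a level-$i$ interval $X$, the procedure $\textsc{NewBox}(X)$ returns an empty level-$i$ box and labels it $X$:
\begin{itemize}[nosep]
\item If $i=0$, feed the left endpoint of $X$ to a copy of $\mathcal A$ whose $M$ cells are the level-$0$ boxes, and return the box it picks.
\item If $i>0$, let $X'\supset X$ be the level-$(i-1)$ interval. If some box labeled $X'$ has an unlabeled right half, return that half. Otherwise return the left half of $\textsc{NewBox}(X')$.
\end{itemize}
A number $x$ goes into the single cell $\textsc{NewBox}(X)$, where $X$ is the level-$d$ interval containing $x$.

\subsubsection{Proof of Correctness}
Imagine an unlimited supply of level-$0$ boxes. Each label has at most one box with an unlabeled half. So after each insertion, the labeled level-$0$ boxes contain at most $\sum_{i<d}b2^i\cdot2^{d-i-1}\le\eps n$ empty cells. Hence at most $M$ level-$0$ boxes are ever requested.

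\subsubsection{Cost Analysis}
By the maximality of $d$ we have $M/b\le4(d+1)/\eps$. Each of the $M2^i$ level-$i$ boxes has at most one adjacent pair of numbers straddling its midpoint, and this pair costs at most $1/(b2^i)$. So the cost inside level-$0$ boxes is at most $dM/b$. The cost between them is $O(\sqrt M+M/b)$, by the guarantee of $\mathcal A$. The total is $O(d^2/\eps)$.\qed

\subsection{Proof of \cref{lem:main}}

The proof has five parts. After the setup, we show that few cells are reserved near the walk, that the reserves change slowly, and that long gaps rarely end near the walk. We then show that these facts leave too few cells for the arriving numbers. Constants in $O(\cdot)$ are absolute unless marked otherwise.

\subsubsection{Setup}

We use the coordinates in which $I=(-N,2N)$. Replace each number outside $I$ by the nearer of $-N$ and $2N$, and add a sentinel $-N$ at each end of the array. The \emph{span} of a gap is the closed interval between its ends, and its \emph{length} $\ell$ is the length of the span. Its \emph{size} $g$ is its number of cells divided by $q$; we measure all sets of cells in this unit. Inserting $x$ into a gap \emph{cuts} it in two and raises the cost by twice the distance from $x$ to the span.

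Let $C_t$ be the cost after batch $t$, and let $C$ be the final cost. Then $C\le3N\cost_I/|I|+6N$. All our bounds are in terms of
\[
B=\frac{\E C+K\,\E U/q}{T}.
\]

\paragraph{Averaging over time.} For the analysis, let the run continue for all $T$ batches. After that, freeze the array and let the walk go on. For a process $X_t$ define
\[
\av X=\E X_{\tau_0}=(1-\beta)\sum_{t\ge0}\beta^t\,\E X_t .
\]
The algorithm does not see $\tau_0$. So if $X_t$ is determined by the array, then $\av X$ is its expectation at the end of the actual run. In particular $\av{C_t}\le\E C$. If $X_t=0$ for $t\le0$, then
\begin{equation}\label{eq:shift}
\av{X_{t+1}-X_t}=\frac{\av X}{T-1},\qquad \av{X_{t-m}}=\beta^m\av X .
\end{equation}
So if $X$ is also nondecreasing, then $\av{X_t-X_{t-m}}\le m\av X/T$.

\paragraph{Tokens.} Put $g^*=N/K$, and call a gap \emph{large} if $g>g^*$. A gap with at least one end from the run carries \emph{tokens}. Each token has a weight $\omega$ and an interval $S$.
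\begin{itemize}[nosep]
\item If the gap has positive size and is neither idle nor large, it carries one token. The weight is $g$ and $S$ is the span. The token dies when the gap is cut.
\item If the gap is large, each of its ends from the run carries a token of weight $g^*$, and $S$ is that single number. The token dies when the gap on that side of the number stops being large.
\end{itemize}
The \emph{tips} of a token are the one or two numbers of the run that form ends of $S$.

If a token dies when $x$ is inserted, its \emph{price} is $\dist(x,S)$. For the first kind, this is half the increase in cost. For the second kind, it is the length of a non-large gap split off from a large one. Such gaps occupy disjoint parts of the array, and the cost of a part never decreases. So the prices paid up to time $t$ total at most $2C_t$.

Let $M_t$ be the total weight of the tokens at time $t$. Consider a gap at time $\tau$ that has an end from the run. Either it is a final gap with both ends from the run, or its part of the array contributes at least $N$ to $C$. There are at most $C/N$ gaps of the second type. Hence $M_\tau\le2U/q+2C/K$, and
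\begin{equation}\label{eq:budget}
\av{C_t}/T\le B,\qquad K\av M/T\le2B .
\end{equation}

\paragraph{Anchors.} Let $u^a$ be the ancestor $a$ levels above a node $u$, with $u^0=u$. A non-root node $u$ \emph{holds} a token if
\[
\dist(S,\mathbb R\setminus u^a)\ge(a+1)\,\omega\qquad\text{for every $a\ge0$ such that $u^a$ is not the root.}
\]
This implies that $S\subset u$ and $\omega\le|u|/2$. The \emph{anchor} of a token is the lowest node that holds it, or the root if there is none. Let $W_t(v)$ be the total weight anchored at $v$. Let $Z_t(v)$ be the total weight anchored at $v$ or below; we think of it as the reserve of $v$.

A token born in step $t$ has a tip in $x_t$, so its anchor contains $x_t$. Suppose a token dies in step $t$, and exactly $a$ nodes among its anchor and the anchor's ancestors miss $x_t$. Then its price is at least $a\omega$. Therefore
\begin{equation}\label{eq:off}
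\sum_{s\le t}\ \sum_{v\not\supseteq x_s}|Z_s(v)-Z_{s-1}(v)|\le2C_t .
\end{equation}
We abbreviate $v_k(x_t)$ to $v_k$, and write $v'\prec v$ if $v'$ is a child of $v$.

\subsubsection{Few Cells Are Reserved Near the Walk}

\begin{claim}\label{cl:visit}
Let $k<H$, and let $O_t\ge0$ be a bounded function on the nodes of height $k$, determined by the first $t$ steps, with $O_0=0$. Put
\[
\nabla_t=\frac{O_t(v_k)}{m_k}-\sum_{v\prec v_{k+1}}\frac{O_t(v)}{m_{k+1}},\qquad
\Omega_t=\sum_{s\le t}\sum_{v\not\supseteq x_s}|O_s(v)-O_{s-1}(v)| .
\]
Then $-5\av\Omega\le(T-1)\av\nabla\le5\av\Omega+5\av{\sum_vO(v)}$.
\end{claim}

\begin{proof}
For a node $v$ of height $k$, let $\chi_v=4-5\cdot\one_v+\one_{v^1}$. It takes values in $[0,5]$ and vanishes on $v$. Since $\chi_v=4-5\Delta_{k+1}\one_v$, equation~\eqref{eq:spec} gives $P\chi_v-\chi_v=\one_v/m_k-\one_{v^1}/m_{k+1}$.

Let $V_t=\sum_vO_t(v)\chi_v(x_t)$, so $0\le V_t\le5\sum_vO_t(v)$. The move of the walk in step $t+1$ changes $V$ by $\nabla_t$ in conditional expectation. The update of $O$ then changes it by at most $5(\Omega_{t+1}-\Omega_t)$ in absolute value. Now apply~\eqref{eq:shift} to $V$ and to $\Omega$.
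\end{proof}

\begin{claim}\label{cl:hold}
$\sum_{k=0}^H\av{W(v_k)}/m_k=O(B)$.
\end{claim}

\begin{proof}
Apply \cref{cl:visit} to $O=Z$ at every height $k<H$. The quantities $\nabla_t$ sum to $\sum_{k=0}^HW_t(v_k)/m_k-M_t/N$. By~\eqref{eq:off}, the sum in the claim is therefore at most
\[
\frac{\av M}N+\frac{10\av{C_t}+5H\av M}{T-1}.
\]
This is $O(B)$ by~\eqref{eq:budget}, since $1/N=K/T$ and $H\le K$.
\end{proof}

\subsubsection{The Reserves Change Slowly}

The \emph{$j$-window} at time $t$ consists of the steps $s$ with $t-m_j<s\le t$. It is \emph{quiet} if $t\ge m_j$ and $h_s\le j$ for all these $s$. In that case $x_{t-m_j},\dots,x_t$ all lie in $v_j$.

\begin{claim}\label{cl:slow}
For $t=\tau_0$,
\[
\sum_{j=0}^{H-2}\Pr\big[\text{the $j$-window is quiet and }|Z_t(v_{j+1})-Z_{t-m_j}(v_{j+1})|>m_j/4\big]=O(B).
\]
\end{claim}

\begin{proof}
\textbf{Step 1: truncation.} We define bounded versions $\widetilde W,\widetilde Z$ of $W,Z$ on the non-root nodes. They start at $0$ and change only along the path of the walk. At the end of step $t$, for $k=0,\dots,H-1$ in this order, let $\widetilde W_t(v_k)$ be the point of $[-m_k,m_k]$ nearest to $Z_t(v_k)-\sum_{v\prec v_k}\widetilde Z_t(v)$, and put
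\[
\widetilde Z_t(v_k)=\widetilde W_t(v_k)+\sum_{v\prec v_k}\widetilde Z_t(v).
\]
Thus $\widetilde Z$ is the sum of $\widetilde W$ over a subtree. Also, $\widetilde Z_t(v_k)=Z_t(v_k)$ unless $|\widetilde W_t(v_k)|=m_k$. With $e=|Z-\widetilde Z|$ we have
\[
|\widetilde W_t(v_k)|+e_t(v_k)=\Big|Z_t(v_k)-\sum_{v\prec v_k}\widetilde Z_t(v)\Big|\le W_t(v_k)+\sum_{v\prec v_k}e_t(v).
\]
Divide by $m_k$ and sum over $k<H$. After moving $e_t(v_k)$ to the right, the $e$-terms sum to at most $-\sum_{k\le H-2}\nabla^{(k)}_t$, where $\nabla^{(k)}$ is the quantity of \cref{cl:visit} for $O=e$ at height $k$. Off the path, $e$ changes by no more than $Z$ does. Put $w^k_t=\widetilde W_t(v_k)/m_k\in[-1,1]$. Then \cref{cl:visit,cl:hold} and~\eqref{eq:off} give
\begin{equation}\label{eq:w}
\sum_{k<H}\av{(w^k)^2}\le\sum_{k<H}\av{|w^k|}=O(B).
\end{equation}

\medskip\noindent\textbf{Step 2: a single height.} Fix $i<H$. Let $f_t(x)=\widetilde W_t(v_i(x))/m_i$, so that $f_t(x_t)=w^i_t$. Let $a^i_t=\widetilde W_t(v_i)-\widetilde W_{t-1}(v_i)$ for $t\ge1$, and $a^i_t=0$ for $t\le0$. Then $f_t=f_{t-1}+a^i_t\one_{v_i}/m_i$.

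Suppose $F_t\ge0$ is constant on nodes of height $k$, starts at $0$, and changes in step $t$ only on $v_k$. Repeated use of \cref{cl:visit} with $\Omega=0$ gives $\av{\Pi_hF(x_t)}\le\av{F(x_t)}$ for all $h\ge k$. For $k>i$ let
\[
s_k=\Pi_k\big((\Delta_kf)^2\big)=\Pi_k\big((\Pi_{k-1}f)^2\big)-(\Pi_kf)^2 .
\]
Taking $F=(\Pi_{k-1}f)^2$ and telescoping over $k$, and then taking $F=s_k$, we obtain
\begin{equation}\label{eq:sq}
\sum_{k>i}\av{s_k(x_t)}\le\av{(w^i)^2},\qquad \av{\Pi_hs_k(x_t)}\le\av{s_k(x_t)}\quad(h\ge k).
\end{equation}
Note also that $(\Delta_kf)^2\le5s_k$, and that $\Delta_kf=0$ for $k\le i$.

Let $\zeta$ range over the circle $|\zeta|=\sqrt\beta$, and let $\oint$ denote the mean over this circle. Write $\widehat X=\sum_tX_t\zeta^t$ and $\|F\|^2=(1-\beta)\,\E\oint|F|^2$. Parseval's identity says that $\|\widehat X\|^2=\av{X^2}$. Put $c_k=1/(1-\zeta\mu_k)$ and
\[
\mathcal R=(1-\zeta P)^{-1}=\frac{\Pi_H}{1-\zeta}+\sum_{k=1}^Hc_k\Delta_k,\qquad
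\varphi_i=\frac1{N(1-\zeta)}+\sum_{k=i+1}^H\frac{4c_k}{5^k}.
\]
For a node $u$ of height $i$, the function $\mathcal R\one_u/m_i$ equals $\varphi_i$ on $u$.

Let $V_t=\mathcal Rf_t(x_t)$, and let $\xi_t=\mathcal Rf_{t-1}(x_t)-P\mathcal Rf_{t-1}(x_{t-1})$ for $t\ge1$. For each $\zeta$, the $\xi_t$ are martingale differences. Since $\zeta P\mathcal R=\mathcal R-1$,
\[
\zeta V_t=V_{t-1}-w^i_{t-1}+\zeta\xi_t+\zeta\varphi_ia^i_t .
\]
Multiply by $\zeta^{t-1}$ and sum over $t\ge1$. As $V_0=0$, the $V$-terms cancel, leaving
\begin{equation}\label{eq:res}
\varphi_i\,\widehat{a^i}=\widehat{w^i}-\widehat\xi .
\end{equation}

To bound $\widehat\xi$, note that $\E|\xi_t|^2\le\E|\mathcal Rf_{t-1}(x_t)-\mathcal Rf_{t-1}(x_{t-1})|^2$. If $h_t=h$, this difference is $\sum_{i<k\le h}c_kd_k$, where $d_k=\Delta_kf_{t-1}(x_t)-\Delta_kf_{t-1}(x_{t-1})$. We have $\oint|c_k|^2=1/(1-\beta\mu_k^2)\le5^k$. By the triangle and Cauchy--Schwarz inequalities,
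\[
\oint\Big|\sum_{i<k\le h}c_kd_k\Big|^2\le\Big(\sum_{i<k\le h}5^{k/2}|d_k|\Big)^2\le2\sum_{i<k\le h}5^{(h+k)/2}d_k^2 .
\]
Given the past and $h_t=h$, the mean of $d_k^2$ is at most $2\Pi_hs_k+10s_k$, evaluated at time $t-1$ at $x_{t-1}$. Also $\Pr[h_t=h]\le5^{-h}$. Martingale differences are orthogonal, so~\eqref{eq:sq} gives
\[
\|\widehat\xi\|^2=O\Big(\sum_{k>i}\sum_{h\ge k}5^{(k-h)/2}\av{s_k(x_t)}\Big)=O\big(\av{(w^i)^2}\big).
\]
Put $b_i=|\varphi_i\widehat{a^i}|$. Then~\eqref{eq:res} and~\eqref{eq:w} show that $\sum_i\|b_i\|^2=O(B)$.

\medskip\noindent\textbf{Step 3: all heights together.} Fix $\zeta$, and let $l\ge0$ be the largest integer with $l\le H$ and $5^l|1-\zeta|\le2$. The terms of $\varphi_i$ lie in a common closed quadrant of the plane, and $|1-\zeta\mu_k|\le|1-\zeta|+5^{-k}$. Hence $|\varphi_i|\ge\sum_{k=i+1}^H(1+5^k|1-\zeta|)^{-1}$. This is $\Omega(l-i)$ for $i<l$, and $\Omega(5^{l-i})$ for $i\ge l$.

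For $1\le p<H$, define
\[
X^p_t=\frac1{m_{p-1}}\sum_{i\le p}\ \sum_{t-m_{p-1}<s\le t}a^i_s .
\]
Averaging over the window multiplies the transform by a factor of modulus at most $\min\{1,2/(m_{p-1}|1-\zeta|)\}=O(\min\{1,5^{l-p}\})$. So, up to a constant factor, $|\widehat{X^p}|$ is at most
\[
\sum_{i\le p}\frac{b_i}{l-i}\quad\text{if }p<l,\qquad\qquad
5^{l-p}\sum_{i<l}\frac{b_i}{l-i}+\sum_{i=l}^p5^{i-p}b_i\quad\text{if }p\ge l.
\]
Each of these three expressions has $\ell^2$-norm over $p$ at most $O\big((\sum_ib_i^2)^{1/2}\big)$. For the first, this is the dual form of Hardy's inequality~\cite{hlp}, which states that $\sum_{r\ge1}(\sum_{s\ge r}z_s/s)^2\le4\sum_{s\ge1}z_s^2$. The second follows from Cauchy--Schwarz. The third is a convolution with a summable sequence. Integrating over $\zeta$ gives $\sum_p\av{(X^p)^2}=O(B)$.

In a quiet $j$-window, $\widetilde Z(v_{j+1})$ changes by exactly $m_jX^{j+1}_t$. So the event in the claim forces $|X^{j+1}_t|>1/4$, or $|w^{j+1}_t|=1$, or $|w^{j+1}_{t-m_j}|=1$. Markov's inequality, \eqref{eq:shift} and~\eqref{eq:w} finish the proof.
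\end{proof}

\subsubsection{Long Gaps Rarely End Near the Walk}

A height $h\ge1$ is \emph{central} for a point $z$ if $z$ lies in the middle child of $v_h(z)$. Consider a token of weight $\omega$ whose anchor $u$ has height $r$, and let $z$ be one of its tips. For each central height $h\le r$ of $z$, define
\[
y_h=\min\{1,\ \rho\cdot1.05^{\,n(h)}\},\qquad \rho=\omega/m_r,
\]
where $n(h)$ is the number of central heights in $(h,r]$. Let $Y_h(t)$ be the sum of $y_h$ over all tips at time $t$ that lie in $v_h$ and for which $y_h$ is defined.

\begin{claim}\label{cl:tips}
$\sum_h\av{Y_h}=O(B)$.
\end{claim}

\begin{proof}
Fix a tip $z$, and suppose by symmetry that it is the left end of the token's interval $S$. Define a function $\psi$ on the leaves. For each central $h\le r$, it equals $y_hm_{h-1}$ on the leftmost child of $v_h(z)$. Elsewhere it is $0$. Then $0\le\psi\le\omega$, and $\psi(x)$ is at most the distance from $S$ to any number in the leaf $x$.

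Let $l$ be the least height with $x\subseteq v_l(z)$. A jump of height less than $l$ from $x$ does not change $\psi$. For central $h\in[l,r]$, a jump of height $h$ has probability at least $\frac45\cdot5^{-h}$, and the mean of $\psi$ after it is at least $y_hm_{h-1}/5$. Therefore
\[
P\psi(x)-\psi(x)\ge\frac4{125}\sum_{h\in[l,r]\text{ central}}y_h-5^{-l}\psi(x).
\]
If $\psi(x)>0$, then $x\subseteq u$ and $5^{-l}\psi(x)=y_l/5$. Summing a geometric series up to the first capped term, if there is one, shows that $y_l\le\rho+\frac1{20}\sum_{h\in(l,r]\text{ central}}y_h$. So in all cases
\[
P\psi(x)-\psi(x)\ge\frac1{50}\sum_{h\in[l,r]\text{ central}}y_h-\rho\,\one_u(x).
\]

Let $\Psi_t$ be the sum of $\psi(x_t)$ over all tips at time $t$. Then $\Psi_0=0$ and $\Psi_t\le2M_t$. The move of the walk in step $t+1$ raises $\Psi$, in conditional expectation, by at least $\frac1{50}\sum_hY_h(t)-2\sum_kW_t(v_k)/m_k$. Births do not lower $\Psi$, and a death lowers it by at most twice the price. By~\eqref{eq:shift},
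\[
\frac1{50}\sum_h\av{Y_h}\le2\sum_k\frac{\av{W(v_k)}}{m_k}+\frac{2\av M+4\av{C_t}}{T-1},
\]
which is $O(B)$ by \cref{cl:hold} and~\eqref{eq:budget}.
\end{proof}

To use this claim we need nodes that stay away from the boundaries of their ancestors, like the good cubes of~\cite{ntv}. Let $\eta=\frac1{12}\log_51.05$, and let $c_0>0$ be a small absolute constant. A node $J$ of height $j<H$ is \emph{good} if it is the middle child of its parent and, for every $1\le k\le H-j$:
\begin{enumerate}[label=(\roman*),nosep]
\item $\dist(J,\mathbb R\setminus J^k)\ge c_05^{(1-\eta)k}m_j$;
\item at least $k/6-1/c_0$ heights in $(j+1,j+k]$ are central for the points of $J$.
\end{enumerate}
A uniformly random node of height $j$ is good with probability at least $1/10$. To see this, condition on it being a middle child. Then (i) can fail for a given $k$ only if $c_05^{(1-\eta)k}>2$, and it fails with probability $O(c_05^{-\eta k})$. The heights above $j+1$ are central independently with probability $1/5$. So by the strong law of large numbers, the probability that (ii) fails for some $k$ tends to $0$ with $c_0$. For small $c_0$, each of the two conditions fails with probability at most $1/4$.

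\begin{claim}\label{cl:good}
Let $J$ be a good node of height $j$, and put $m=m_j$. Consider a token of weight $\omega$ whose interval $S$ has length $\ell$ and satisfies $\dist(S,J)\le m$. Put $D=\max(\omega,\ell,m)/m$. Then the height $r$ of its anchor satisfies $5^{r-j}=O(D^{1/(1-\eta)})$. Moreover, if $r>j$, then any tip of the token that lies in $J$ has
\[
y_{j+1}\ge c\min\{1,\ (\omega/m)D^{\eta-1}\},
\]
where $c\in(0,1]$ is an absolute constant.
\end{claim}

\begin{proof}
Let $k\ge1$ be least with $c_05^{(1-\eta)k}\ge3D$. By (i), whenever $j+k+a<H$,
\[
\dist(S,\mathbb R\setminus J^{k+a})\ge3(a+1)Dm-m-\ell\ge(a+1)\omega .
\]
So either $J^k$ holds the token or $j+k\ge H$. In both cases $r\le j+k$, which proves the first statement. By (ii) and the choice of $\eta$,
\[
\rho\cdot1.05^{\,n(j+1)}=\Omega\big((\omega/m)\,5^{-(1-2\eta)(r-j)}\big).
\]
The second statement follows, since $(1-2\eta)/(1-\eta)\le1-\eta$.
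\end{proof}

\subsubsection{Supplying a Window}

We need one more quantity. It is incurred when many cells of a long gap are concentrated on a short range of values. For $\lambda\in\{1,2,4,\dots\}$, let $\Phi_\lambda(G)=\min(\ell/\lambda,\,g)$ for a gap $G$ of length $\ell$ and size $g$. If a cut splits $G$ into $G_1,G_2$ and raises the cost by $\delta$, its \emph{$\lambda$-loss} is
\[
\Phi_\lambda(G)+\delta/\lambda-\Phi_\lambda(G_1)-\Phi_\lambda(G_2)\ge0 .
\]
By telescoping, the $\lambda$-losses up to time $t$ total at most $C_t/\lambda$. We \emph{charge} this loss to every height $j$ with $m_j\le\ell\le2(2\lambda)^{1/\eta}m_j$. There are $O(\log2\lambda)$ such heights, and $\sum_\lambda\log(2\lambda)/\lambda$ converges. So all charges up to time $t$ total $O(C_t)$.

Put $A=400\Gamma$ and $j_0=\lceil\log_5A^2\rceil$. Consider a height $0\le j\le L-j_0$, and write $m=m_j$, so that $A^2m\le g^*$. Call $j$ \emph{eligible} at time $t$ if $t\le T$, the $j$-window is quiet, and $v_j$ is good. By \cref{cl:good}, there is $k_A=O_\Gamma(1)$ such that the tokens of that claim with $D\le A^2$ have $r\le j+k_A$.

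\begin{claim}\label{cl:window}
If $j$ is eligible at time $t$, then at least one of the following holds.
\begin{enumerate}[label=(\alph*),nosep]
\item Some cut in the $j$-window raises the cost by at least $m$.
\item The idle gaps of time $t-m$ that are cut in the window have total size more than $m/4$.
\item $Z_t(v_{j+1})<Z_{t-m}(v_{j+1})-m/4$.
\item $\sum_{k=j+2}^{\min(j+k_A,H)}W_{t-m}(v_k)>m/8$.
\item $Y_{j+1}(t)>c/300$.
\item The losses charged to $j$ in the window exceed $m/16$.
\item Cells of total size more than $Am/2$ lie in gaps of size more than $5m$ at time $t-m$, and are filled or lie in gaps of size at most $5m$ at time $t$.
\end{enumerate}
\end{claim}

\begin{proof}
Suppose that none holds. Let $J=v_j$ and $J'=v_{j+1}$. Call a gap \emph{local} if it carries a token anchored at $J'$ or below. Tokens of weight $g^*$ are too heavy for this. So $Z(J')$ is the total size of the local gaps, and each local gap has size at most $5m$ and both ends in $J'$.

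A \emph{source} is a gap at time $t-m$ that is neither idle nor local and is cut in the window. For a source $G$, let $d(G)$ be the size of the set of its cells that, at time $t$, are filled or lie in idle or local gaps. The window fills cells of total size $m$. Every cell that is filled in the window, or lies in a local gap at time $t$, lay at time $t-m$ in a local gap, an idle gap that gets cut, or a source. As (b) and (c) fail,
\begin{equation}\label{eq:demand}
\sum_Gd(G)\ge m/2 .
\end{equation}
We now bound this sum from above. Let $G$ be a source of size $g$ and length $\ell$, and write $d=d(G)$. As (a) fails, the span of $G$ is within distance $m/2$ of $J$, so it meets $J'$.

\medskip\noindent\textbf{Case 1: $g\le Am$ and $\ell\le A^2m$.} Then $G$ is not large. It has an end from the run, since otherwise its length would be $3N$. So it carries a token. The anchor meets $J'$ and $G$ is not local, so the anchor is a proper ancestor of $J'$. Its height is at most $j+k_A$. As (d) fails, these sources contribute at most $m/8$ to~\eqref{eq:demand} in total.

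\medskip\noindent\textbf{Case 2: all other sources.} Put $D=\max(g,\ell)/m>A$. At time $t$, the gap $G$ has been divided into pieces. Each piece has an end in $J$ and has length at most $\ell+2m$. A piece of positive size that is neither idle nor local has a tip in $J$, whose token is anchored above $J'$. Let $Y(G)$ be the contribution of these tips to $Y_{j+1}(t)$.

As (e) fails, the minimum in \cref{cl:good} is less than $1$ for each of these tips. In particular, no piece is large. So a piece of size $g'$ contributes at least $c(g'/m)(3D)^{\eta-1}$, and
\begin{equation}\label{eq:rest}
g-d\le(3/c)\,Y(G)\,mD^{1-\eta}.
\end{equation}

Next we show that $g\le mD^{1-\eta}$. If $d<g/2$, this follows from~\eqref{eq:rest}, because $Y(G)\le c/6$. If $d\ge g/2$, then $g\le Am$, because (g) fails. Since we are not in Case 1, this gives $D>A^2$, and so $g\le m\sqrt D\le mD^{1-\eta}$.

It follows that $\ell=mD$ and $\ell/g\ge D^\eta$. Let $\lambda$ be the power of two with $\lambda\le\ell/g<2\lambda$. Then $\Phi_\lambda(G)=g$ and $D\le(2\lambda)^{1/\eta}$.

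Among $G$ and the gaps descending from it, call those with an end outside $J'$ \emph{outer}. The gap $G$ is outer, and every outer gap has length between $m$ and $2mD$. So the $\lambda$-losses of the cuts of outer gaps in the window are all charged to $j$. Let $\mathcal L(G)$ be their sum, and let $\delta$ be the total cost increase of these cuts.

These cuts turn $G$ into at most two outer gaps present at time $t$, together with some non-outer gaps, which we consider at the moment they are split off. The outer gaps at time $t$ contain no cell counted by $d$, so their total size is at most $g-d$. Their total length is at least $\ell-5m$, by the triangle inequality. Hence the non-outer gaps have total length at most $5m+\delta$. Telescoping the losses gives
\[
\mathcal L(G)\ge g+\frac\delta\lambda-(g-d)-\frac{5m+\delta}\lambda=d-\frac{5m}\lambda\ge d-\frac{10g}D .
\]
If $d\ge g/2$, then $10g/D\le d/2$. If $d<g/2$, then~\eqref{eq:rest} gives $10g/D\le(60/c)Y(G)\,m$. In both cases
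\[
d\le2\mathcal L(G)+(60/c)\,Y(G)\,m .
\]

Different sources have disjoint descendants. As (e) and (f) fail, the sources of Case 2 contribute at most $m/8+m/5$ in total. Together with Case 1 this is less than $m/2$, which contradicts~\eqref{eq:demand}.
\end{proof}

\paragraph{Completing the proof.} Take $t=\tau_0$. With probability at least $1/2$ we have $m_j\le t\le T$. Given this, the $j$-window is quiet with probability at least $4/5$. Independently, $v_j(x_{t-m_j})$ is good with probability at least $1/10$. So each $j\le L-j_0$ is eligible with probability at least $1/25$.

For each event in \cref{cl:window}, we now sum over these $j$ the probability that $j$ is eligible and the event holds. We use Markov's inequality, \eqref{eq:shift} and~\eqref{eq:budget}.
\begin{itemize}
\item For (a), the sum is $O(B)$, because a cut that raises the cost by $\delta$ has $\sum_{j:\,m_j\le\delta}m_j\le2\delta$.
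\item For (b), a later batch that cuts an idle gap raises the cost by at least $2L\sigma$, while the gap has size less than $\sigma$. So each $j$ contributes $O(B/L)$, and the sum is $O(B)$.
\item For (c), (d) and (e), the sums are $O_\Gamma(B)$, by \cref{cl:slow,cl:hold,cl:tips} respectively.
\item For (f), the sum is $O(B)$, because all charges total $O(C_t)$.
\item For (g), fix $j$ and note that each cell makes this transition at most once. A cell that has made it by time $\tau$ either is filled by the run, or lies in a non-large gap with an end from the run. As in the proof of~\eqref{eq:budget}, such cells have total size at most $T+U^+/q+C/K$. Since $L\le K$, the sum is at most $\frac{2L}A\big(1+\frac{\E U^+}{qT}\big)+O(B)$.
\end{itemize}
For $L\ge2j_0$, \cref{cl:window} therefore gives
\[
\frac L{50}\le O_\Gamma(B)+\frac{2L}A\Big(1+\frac{\E U^+}{qT}\Big).
\]
Since $A=400\Gamma$, it follows that
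\[
1\le O_\Gamma\Big(\frac BL\Big)+\frac{\E U^+}{2\Gamma qT},
\qquad\text{where}\qquad
\frac BL\le\frac{3\,\E\cost_I}{|I|\,KL}+\frac6{KL}+\frac{\E U}{qNL}.
\]
When $L$ is large in terms of $\Gamma$, the term $6/(KL)$ contributes at most $1/2$ to the first inequality. Subtracting it and doubling proves \cref{lem:main}.\qed

\end{document}
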